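\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\V}{\mathcal{V}}
\newcommand{\Nom}{\mathsf{Nom}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\La}{L_\alpha}

\title{Finite Permutation Groups and Rational Lambda-Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Milius and Wi{\ss}mann have shown that the rational fixpoint of the functor
on nominal sets describing $\lambda$-syntax consists of the rational
$\lambda$-trees modulo $\alpha$-equivalence. We give a short new proof. An
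orbit-finite coalgebra is described by one equation per orbit, the
permutations in these equations generate a finite group, and unravelling the
equations over that group produces a rational tree. No counting of supports,
choice of fresh variables or comparison of final chains is needed. As a
supplement, we improve the known bound on the number of subtrees.
\end{abstract}

\section{Introduction}

Recursion in the $\lambda$-calculus leads to infinite terms, and for
computation the important ones are those that have a finite description. In
the absence of binders these are the rational trees, i.e.\ the trees with
finitely many distinct subtrees. Binders complicate the picture, because an
infinite term may repeat itself only up to a renaming of its variables.

Nominal sets provide a setting in which renaming is built in. For a set $\V$
of variables, the syntax of the $\lambda$-calculus is described by the functor
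\[
  \La X=\V+[\V]X+X\times X .
\]
Its initial algebra consists of the $\lambda$-terms modulo
$\alpha$-equivalence (Gabbay and Pitts~\cite{gp}). Its final coalgebra
consists of the $\lambda$-trees with finitely many free variables modulo
$\alpha$-equivalence (Kurz et al.~\cite{kpsv}). Between the two lies the
\emph{rational fixpoint} $\varrho\La$, which collects the behaviours of the
coalgebras with finitely many orbits. The main theorem of Milius and
Wi{\ss}mann~\cite{mw} says that an $\alpha$-equivalence class belongs to
$\varrho\La$ if and only if it contains a rational tree.

The contribution of this paper is a simpler proof of that theorem. The
difficulty is to pass from finitely many \emph{orbits} to finitely many
\emph{subtrees}. Our observation is that this follows from an elementary
property of the acting group: \emph{finitely many finite permutations generate
a finite group}. Writing down the outermost constructor of one element from
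each orbit involves only finitely many permutations. The translates of these
elements under the group so generated are a finite set of states, from which a
rational tree can be read off.

Section~\ref{sec:pre} fixes notation and states the two published results that
allow one to regard $\varrho\La$ as a set of classes of trees. They are
background in~\cite{mw} as well, and neither concerns rational trees. The whole
proof is in Section~\ref{sec:main}. Section~\ref{sec:app} is a quantitative
supplement, on which the proof does not depend. Section~\ref{sec:con}
concludes.

\medskip\noindent
\textbf{Related work.}
The proof in~\cite{mw} bounds the size of supports by a number $m$, fixes a
pool of $m+1$ variables, and shows by three counting lemmas that finitely many
states are supported by the pool. It then renames each binder to a fresh
variable from the pool. The resulting tree is shown to be correct by comparing
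the final chains of two functors and using a pullback square from~\cite{kpsv}.
We keep the plan of unravelling a finite set of states, and for the easy
inclusion we use the same union of orbits as~\cite{mw}. The finite group
replaces the pool, the counting lemmas and the choice of fresh binders. Working
inside the final coalgebra reduces the comparison of chains to a short
induction on truncations.

A second proof is due to Milius, Schr\"oder and Wi{\ss}mann~\cite{msw}. It
combines a theorem on localizable liftings of set functors with a theorem on
quotients of functors that have a sub-strength, and it covers a much larger
class of functors than we consider. Ad\'amek, Milius and Velebil~\cite{amv11}
obtain an analogous description of rational $\lambda$-trees in presheaves.
Grabmayer and Rochel~\cite{gr} study regularity of infinite $\lambda$-terms by
means of rewrite systems that decompose them.

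The ingredients of our argument have precedents. Finite graphs with renamings
on their edges underlie history-dependent automata~\cite{mp}. Expanding a
group-labelled graph over its group is the voltage graph construction of
Gross~\cite{gross}. Ciancia and Sammartino~\cite{cs} obtain ultimately periodic
words by traversing a loop of a nominal automaton until a configuration recurs.
We are not aware of an earlier proof of the theorem along these lines.

\section{Preliminaries}\label{sec:pre}

Throughout, $\V$ is a countably infinite set of variables, and $G$ is the group
of \emph{finite permutations} of $\V$, i.e.\ those that move only finitely many
variables.

\subsection{$\lambda$-Trees and $\alpha$-Equivalence}

A \emph{$\lambda$-tree} is a finite or infinite ordered tree built from
variables $x\in\V$, abstractions $\lambda x.t$ and applications $t\,u$.
Isomorphic trees are identified. The \emph{truncations} of a tree are finite
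terms with an extra constant $*$, given by
\[
  t|_0=*,\qquad x|_{n+1}=x,\qquad
  (\lambda x.t)|_{n+1}=\lambda x.(t|_n),\qquad
  (t\,u)|_{n+1}=(t|_n)(u|_n).
\]
Two trees are \emph{$\alpha$-equivalent}, written $t=_\alpha u$, if $t|_n$ and
$u|_n$ are $\alpha$-equivalent finite terms for every $n$
\cite[Definition~5.17]{kpsv}. We write $[t]$ for the class of $t$, and $D$ for
the set of classes of trees with finitely many free variables.

\begin{definition}
A $\lambda$-tree is \emph{rational} if it has finitely many distinct subtrees.
A class is \emph{rational} if some tree in it is.
\end{definition}

A rational tree has only finitely many labels, so its class lies in $D$.

The group $G$ acts on trees by renaming all variables, whether free or bound.
This action and the constructors respect $=_\alpha$, because they do so on
finite terms. Hence we may put $\pi[t]=[\pi t]$,
$\lambda x.[t]=[\lambda x.t]$ and $[t][u]=[t\,u]$. For $\pi\in G$ and
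$d,e\in D$ we then have
\begin{equation}\label{eq:act}
  \pi[x]=[\pi(x)],\qquad
  \pi(\lambda x.d)=\lambda\pi(x).(\pi d),\qquad
  \pi(d\,e)=(\pi d)(\pi e).
\end{equation}
For a subgroup $H\le G$ and a subset $R\subseteq D$ we write
$HR=\{hr\mid h\in H,\ r\in R\}$.

\subsection{Nominal Sets}

We follow Pitts~\cite{pitts}. A set $W\subseteq\V$ \emph{supports} an element
$p$ of a $G$-set if every permutation fixing $W$ pointwise fixes $p$. A
\emph{nominal set} is a $G$-set in which each element $p$ has a finite support;
the least one is denoted by $\supp(p)$. Nominal sets and equivariant maps form
the category $\Nom$. A nominal set is \emph{orbit-finite} if it has finitely
many orbits, and a subset is \emph{equivariant} if it is a union of orbits.

The \emph{abstraction} $[\V]X$ of a nominal set $X$ is the quotient of
$\V\times X$ that identifies $(x,p)$ with $(y,q)$ when $(x\;z)p=(y\;z)q$ for
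some $z\notin\{x,y\}\cup\supp(p)\cup\supp(q)$. The class of $(x,p)$ is written
$\langle x\rangle p$, and an equivariant map $f$ acts by
$\langle x\rangle p\mapsto\langle x\rangle f(p)$. The functor
$\La X=\V+[\V]X+X\times X$ preserves injections and filtered colimits.

\begin{theorem}[{\cite[Theorem~5.34 and Corollary~5.35]{kpsv}}]\label{thm:final}
The $G$-set $D$ is nominal and carries the final $\La$-coalgebra, whose
structure is the bijection $\tau\colon D\to\La D$ with
\[
  \tau[x]=x,\qquad \tau(\lambda x.d)=\langle x\rangle d,\qquad
  \tau(d\,e)=(d,e).
\]
\end{theorem}

For a coalgebra $a\colon X\to\La X$ we denote the unique homomorphism into $D$
by $a^\dagger$. If $X\subseteq D$ is equivariant, then $\La X$ is the subset of
$\La D$ consisting of all $x$, $\langle x\rangle d$ and $(d,e)$ with $x\in\V$
and $d,e\in X$. Such an $X$ is a \emph{subcoalgebra} if $\tau$ maps it into
$\La X$.

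\subsection{The Rational Fixpoint}

Let $F$ be an endofunctor that preserves filtered colimits on a locally
finitely presentable category. Its \emph{rational fixpoint} $\varrho F$ is the
colimit of all $F$-coalgebras with a finitely presentable
carrier~\cite{amv06}.

\begin{proposition}[{\cite[Proposition~3.12]{bms}}]\label{prop:union}
If $F$ preserves monomorphisms and finitely presentable objects are closed
under strong quotients, then $\varrho F$ is the union, in the final coalgebra,
of the images of all coalgebras with a finitely presentable carrier.
\end{proposition}

This applies to $\La$: the category $\Nom$ is locally finitely presentable, its
finitely presentable objects are the orbit-finite sets
\cite[Chapter~5]{pitts}, and these are closed under quotients. The image of an
orbit-finite coalgebra is an orbit-finite subcoalgebra of $D$, and each such
subcoalgebra is its own image. Therefore
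\begin{equation}\label{eq:union}
  \varrho\La=\bigcup\,\{X\mid X\text{ is an orbit-finite subcoalgebra of }D\}.
\end{equation}

\section{The Rational Fixpoint via Finite Groups}\label{sec:main}

We first express both sides of the theorem in terms of one property of subsets
of $D$.

\begin{definition}
An element $s\in D$ \emph{splits over} a set $S\subseteq D$ if it can be
written in at least one way as
\begin{equation}\label{eq:split}
  s=[x],\qquad s=\lambda x.s'\qquad\text{or}\qquad s=s's''
  \qquad\text{with $x\in\V$ and $s',s''\in S$.}
\end{equation}
The set $S$ is \emph{stable} if each of its elements splits over $S$.
\end{definition}

\begin{lemma}\label{lem:stable}
\begin{enumerate}
\item The subcoalgebras of $D$ are the equivariant stable subsets.
\item Let $H\le G$ and $R\subseteq D$. If each element of $R$ splits over
  $HR$, then $HR$ is stable.
\end{enumerate}
\end{lemma}

\begin{proof}
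(1) By Theorem~\ref{thm:final}, $s$ splits over an equivariant set $X$ iff
$\tau(s)\in\La X$.

(2) If $r$ splits over $HR$ and $h\in H$, then $hr$ splits over $hHR=HR$
by~\eqref{eq:act}.
\end{proof}

\begin{lemma}\label{lem:unravel}
A class is rational iff it belongs to a finite stable set $S$. In that case it
contains a tree with at most $|S|$ distinct subtrees.
\end{lemma}

\begin{proof}
The classes of the subtrees of a rational tree form a finite stable set.

Conversely, let $S$ be finite and stable, and fix one
equation~\eqref{eq:split} for each $s\in S$. These equations make $S$ a finite
labelled graph. Let $u_s$ be its tree unravelling from $s$, so that in the
three cases
\[
  u_s=x,\qquad u_s=\lambda x.u_{s'},\qquad u_s=u_{s'}\,u_{s''}.
\]
Every subtree of $u_s$ is $u_e$ for some $e\in S$, so it remains to show that
$u_s\in s$. Choose a tree $t_s\in s$ for each $s\in S$. We prove by induction
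on $n$ that $t_s|_n=_\alpha u_s|_n$ for all $s\in S$. For $n=0$ both sides are
$*$. The equation for $s$ says that $t_s$ is $\alpha$-equivalent to $x$, to
$\lambda x.t_{s'}$ or to $t_{s'}\,t_{s''}$. Accordingly, the induction step is
\begin{align*}
  t_s|_{n+1}&=_\alpha x=u_s|_{n+1},\\
  t_s|_{n+1}&=_\alpha\lambda x.(t_{s'}|_n)
             =_\alpha\lambda x.(u_{s'}|_n)=u_s|_{n+1},\\
  t_s|_{n+1}&=_\alpha(t_{s'}|_n)(t_{s''}|_n)
             =_\alpha(u_{s'}|_n)(u_{s''}|_n)=u_s|_{n+1}.\qedhere
\end{align*}
\end{proof}

We can now prove the theorem of Milius and Wi{\ss}mann.

\begin{theorem}\label{thm:main}
An $\alpha$-equivalence class of $\lambda$-trees belongs to the rational
fixpoint $\varrho\La$ if and only if it is rational.
\end{theorem}

\begin{proof}
Let $d$ be rational. By Lemma~\ref{lem:unravel}, it lies in a finite stable set
$R$. By Lemma~\ref{lem:stable}, $GR$ is a subcoalgebra. It has at most $|R|$
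orbits, so $d\in\varrho\La$ by~\eqref{eq:union}.

Conversely, let $d\in\varrho\La$. By~\eqref{eq:union}, there is a finite set
$R\ni d$ such that $GR$ is a subcoalgebra, and hence stable. So for each
$r\in R$ we can fix one equation
\[
  r=[x],\qquad r=\lambda x.(\pi r')\qquad\text{or}\qquad
  r=(\pi r')(\sigma r'')
  \qquad\text{with $r',r''\in R$ and $\pi,\sigma\in G$.}
\]
Let $H$ be the group generated by the permutations in these finitely many
equations. Together they move only finitely many variables, so $H$ is finite.
Each $r\in R$ splits over $HR$ by its equation. Thus the finite set $HR\ni d$
is stable by Lemma~\ref{lem:stable}(2), and $d$ is rational by
Lemma~\ref{lem:unravel}.
\end{proof}

\begin{example}
We run the proof on a term considered by Grabmayer and Rochel~\cite{gr}. Take
distinct variables $v_0,v_1,\dots$ and the trees
$t_i=\lambda v_{i+1}.(t_{i+1}\,v_i)$. The tree $t_0$ has infinitely many
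labels, so it is not rational. Put $x=v_0$, $y=v_1$ and $\pi=(x\;y)$. The
classes $r=[t_0]$ and $q=[t_1\,x]$ satisfy
\[
  r=\lambda y.q,\qquad q=(\pi r)[x].
\]
So we can take $R=\{r,q,[x]\}$ and $H=\{\id,\pi\}$. Unravelling the six
elements of $HR$ yields the rational representative
$u=\lambda y.\bigl((\lambda x.(u\,y))\,x\bigr)$ of $r$.
\end{example}

\section{Application: Counting Subtrees}\label{sec:app}

For a coalgebra with $n$ orbits and supports of size at most $m$, the
construction in~\cite[Section~3]{mw} yields trees with at most $n\cdot(m+1)!$
subtrees. Lemma~\ref{lem:unravel} gives such bounds too, and since this
statement is about supports, we now use the pool of variables from~\cite{mw}.
One variable can be saved: a stable set need not be equivariant, and a binder
that binds nothing need not come from the pool.

\begin{proposition}\label{prop:bound}
Let $a\colon X\to\La X$ have $n$ orbits, and let $|\supp(p)|\le m$ for all
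$p\in X$. Then every class $a^\dagger(p)$ contains a tree with at most
$n\cdot m!$ distinct subtrees.
\end{proposition}

\begin{proof}
The image $Y\subseteq D$ of $a^\dagger$ is a subcoalgebra with at most $n$
orbits and with supports of size at most $m$. Choose
$W\supseteq\supp(a^\dagger(p))$ with $|W|=m$, and let
\[
  S=\{s\in Y\mid\supp(s)\subseteq W\}.
\]
If $s$ and $\pi s$ lie in $S$, then $\pi$ maps $\supp(s)$ into $W$. It
therefore agrees on $\supp(s)$ with a permutation $h$ of $W$, and $\pi s=hs$.
Hence $|S|\le n\cdot m!$, and by Lemma~\ref{lem:unravel} it suffices to show
that $S$ is stable.

Every $s\in S$ splits over $Y$. For $s=[x]$ there is nothing to check. The
isomorphism $\tau$ preserves supports, so for $s=s's''$ we have
$\supp(s)=\supp(s')\cup\supp(s'')$ and thus $s',s''\in S$. For
$s=\lambda x.s'$ we have $\supp(s)=\supp(s')\setminus\{x\}$. If
$x\notin\supp(s')$, then $s'\in S$. Otherwise $|\supp(s)|<m$, and we can choose
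$w\in W\setminus\supp(s)$. Then
\[
  s=(x\;w)s=\lambda w.\bigl((x\;w)s'\bigr),
\]
and $(x\;w)s'\in Y$ has support $\supp(s)\cup\{w\}\subseteq W$, so it lies in
$S$.
\end{proof}

The factor $m!$ is optimal, as the following variant of an example
in~\cite[Section~3]{mw} shows.

\begin{example}
Let $m\ge2$ and $k\ge1$. The group $H$ of permutations of $\{v_1,\dots,v_m\}$
is generated by $\pi=(v_1\;v_2)$ and $\sigma=(v_1\;\cdots\;v_m)$. For $h\in H$
define trees by
\[
  t_{0,h}=t_{k,h\pi}\;t_{k,h\sigma},\qquad
  t_{i,h}=h(v_1)\;t_{i-1,h}\quad(1\le i\le k).
\]
All of them are subtrees of $t=t_{k,\id}$, and they are pairwise distinct.
Indeed, the shape of $t_{i,h}$ determines $i$. If $t_{i,h}=t_{i,h'}$, then
passing to corresponding subtrees gives $t_{k,hg}=t_{k,h'g}$, and so
$hg(v_1)=h'g(v_1)$, for all $g\in H$. This forces $h=h'$.

Since $t_{i,h}=h\,t_{i,\id}$, the classes of the subtrees of $t$, including the
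variables, generate a subcoalgebra with $n=k+2$ orbits and supports of size at
most $m$. The tree $t$ has no binders, so it is the only member of its class,
and it has $(n-1)\,m!+m$ distinct subtrees. As $n$ can be arbitrarily large, no
smaller function of $m$ can replace $m!$ in Proposition~\ref{prop:bound}.
\end{example}

\section{Conclusion and Future Work}\label{sec:con}

We have derived the description of $\varrho\La$ from the fact that finitely
generated groups of finite permutations are finite. Orbit-finite subcoalgebras
are stable sets of the form $GR$ with $R$ finite, rational classes are the
members of finite stable sets, and one passes from the former to the latter by
replacing $G$ with a finite subgroup.

The argument uses little about the $\lambda$-calculus beyond the facts that
its constructors have finite arity and commute with permutations. It would be
interesting to know whether it also shortens the general results
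of~\cite{msw}, in particular those for functors involving exponentiation by an
orbit-finite set.

\end{document}
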